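\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Rational cuspidal curves of odd degree]
{Rational cuspidal curves of odd degree are free or nearly free: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a rational cuspidal plane curve of odd degree is free or nearly free. Dimca and Sticlaru proved this under conditions on the minimal degree of a Jacobian relation, and Zhang recently removed these conditions. Both proofs depend on the Hodge theory of the Milnor fiber. We use instead B\'ezout's theorem and an inequality for plane branches, obtained by counting dimensions under blow-ups.
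\end{abstract}

\maketitle

\section{Introduction}

An irreducible curve $C:f=0$ of degree $d$ in the complex projective plane is rational cuspidal if its normalization is a bijection $\PP^1\to C$. Dimca and Sticlaru conjectured in \cite{DStRIMS} that every such curve is free or nearly free, and they proved this when $d$ is even or a prime power.

Write $S=\C[x,y,z]$, and let $mdr(f)$ be the least degree of a nonzero homogeneous triple $(a_1,a_2,a_3)\in S^3$ with $a_1f_x+a_2f_y+a_3f_z=0$. For odd degrees $d=2d'+1$, the main results of \cite{DSt}, Theorems 1.1 and 1.2 there, say that $mdr(f)\le d'$ and that the conjecture holds if
$$mdr(f)=d' \quad\text{or}\quad mdr(f)\le \frac{d-d/P}{2},$$
where $P$ is the largest prime power dividing $d$. The proofs combine three results on the Milnor fiber $F:f=1$. These are Walther's inequality \cite[Theorem 4.3]{Wa}, the comparison of the Hodge and pole order filtrations on $H^1(F,\C)$, and Zariski's theorem on monodromy eigenvalues of prime power order. Zhang \cite{Zh} has since proved the whole conjecture, using the same three results and a further study of divergence free Jacobian relations.

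In this note we prove the following statement, which contains both theorems of \cite{DSt}, without any of these tools.

\begin{thm}\label{thmA}
If $C:f=0$ is a rational cuspidal curve of odd degree $d=2d'+1\ge 3$, then $C$ is free or nearly free, and $mdr(f)\le d'$.
\end{thm}

The new ingredient is local. Let $B$ be a plane branch, with local ring $\OO_B\subset \C\{t\}$, valuation $v=\ord_t$, delta invariant $\delta$, Milnor number $\mu=2\delta$ and Tjurina number $\tau$. For $j\in\Z$ put
$$R(j)=\dim \OO_B/\{\phi\in\OO_B : v(\phi)\ge j\}.$$
This is the number of elements smaller than $j$ in the semigroup of $B$. A germ $\xi$ of holomorphic vector field, tangent to $B$ and not identically zero on $B$, induces a vector field $\psi(t)\,t\partial_t$ on the normalization. We set $n(\xi)=v(\psi)$.

\begin{thm}\label{thmB}
If $B$ is singular and $\xi$ is as above, then
$$\mu-\tau\le j-2R(j)+1$$
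for every integer $j$ with $|j-\delta|\le\max(1,\delta-n(\xi))$.
\end{thm}

To deduce Theorem \ref{thmA}, we add these inequalities over the cusps and bound the sum of the numbers $R(j)$ from below by B\'ezout's theorem. The prime factors of $d$ play no role.

\begin{rk}
The statement of Theorem \ref{thmA} also follows from \cite{Zh}, whose main result applies to all irreducible curves. Our contribution is the proof. It works for even $d$ as well if $mdr(f)<d/2$, but it does not recover the remaining even case of \cite{DStRIMS}.
\end{rk}

Several steps have precedents. The use of B\'ezout's theorem to constrain the semigroups of the cusps is due to Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}. Counting the zeros of a vector field on the normalization of an invariant curve is the method of Cerveau and Lins Neto \cite{CLN}. The closest local work is that of Genzmer and Hernandes \cite{GH}, who follow $\mu-\tau$ through a blow-up by means of the orders of a Saito basis; see also \cite{AABM, Wang}. Proposition \ref{propA}(2) below is an inequality of the same kind, which we prove directly.

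\section{Some facts about free curves and plane branches}

Let $C:f=0$ be a reduced curve of degree $d$ with $mdr(f)\ge1$, and let $\tau(C)$ be the sum of its local Tjurina numbers. Let $N(f)$ be the quotient of the saturation of the ideal $(f_x,f_y,f_z)$ by this ideal, and set $\nu(C)=\max_i\dim N(f)_i$. The curve is free when $\nu(C)=0$, and nearly free when $\nu(C)=1$. In these cases it has exponents $mdr(f)=d_1\le d_2$ with sum $d-1$, respectively $d$, see \cite{DStRIMS}. Hence
\begin{equation}\label{half}
\nu(C)\le 1 \ \Longrightarrow\ mdr(f)\le d/2.
\end{equation}
For any such curve of odd degree $d=2d'+1$, one has
\begin{equation}\label{nu}
\nu(C)=(d-1)^2-r(d-1-r)-\tau(C), \qquad r=\min(mdr(f),d').
\end{equation}
This is \cite[Theorem 1.2]{Drcc}, a Riemann--Roch computation related to the bound of du Plessis and Wall \cite{dPW}. It serves only to restate Theorem \ref{thmA} as a lower bound for $\tau(C)$.

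For a plane branch $B$, let $\Omega\subset\C\{t\}dt$ be the module of pull-backs of the holomorphic $1$-forms on $(\C^2,0)$. We use the classical formula
\begin{equation}\label{tau}
\tau=\delta+\dim \C\{t\}dt/\Omega,
\end{equation}
see \cite{DG}. It holds because, for an equation $\phi(u_1,u_2)$ of $B$, the form $du_1/\phi_{u_2}=-du_2/\phi_{u_1}$ has a pole of order $2\delta$, and multiplication by this form carries the ideal $(\phi_{u_1},\phi_{u_2})\OO_B$ onto $\Omega$.

Finally, let $\mm$ be the maximal ideal of $\OO=\C\{u_1,u_2\}$, with $\mm^a=\OO$ for $a\le0$. We write $T(a)=a(a+1)/2$. Then $T(a)\ge0$ for all $a\in\Z$, and $T(a)=\dim\OO/\mm^a$ for $a\ge-1$.

\section{The proofs}

\subsection{Proof of Theorem \ref{thmA}}
We assume Theorem \ref{thmB}, which is proved afterwards. A subscript $p$ refers to the branch of $C$ at a cusp $p$. Put $q=\min(mdr(f),d')-1\ge 0$. Since $C$ is rational,
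\begin{equation}\label{genus}
\sum_p\delta_p=\frac{(d-1)(d-2)}2=(d'-1)d+1\ge qd+1.
\end{equation}
By \eqref{half} and \eqref{nu}, it is enough to prove that
\begin{equation}\label{goal}
\sum_p(\mu_p-\tau_p)\le q(d-3-q).
\end{equation}

We first choose at each cusp a vector field $\xi_p$ such that the numbers $n_p=n(\xi_p)$ satisfy
\begin{equation}\label{zeros}
\sum_p\min(\delta_p,n_p+1)\le qd+2.
\end{equation}
If $mdr(f)\ge d'$, then equality holds in \eqref{genus}, and any choice will do, for instance the Hamiltonian fields of local equations. Otherwise, a Jacobian relation of degree $q+1=mdr(f)$ defines a section $\theta$ of $T_{\PP^2}(q)$ tangent to $C$. This section is not identically zero on $C$. If it were, the forms $xa_2-ya_1$, $ya_3-za_2$, $za_1-xa_3$, of degree $q+2<d$, would be zero. The relation would then be a multiple of $(x,y,z)$, contrary to Euler's formula. So $\theta$ induces a nonzero rational section of $T_{\PP^1}(qd)$, regular away from the cusps. Taking for $\xi_p$ a local expression of $\theta$, we get $\sum_p(n_p+1)\le qd+2$, and \eqref{zeros} follows.

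Let $I_p$ be the set of integers $j\equiv\mu_p-\tau_p \pmod 2$ with $|j-\delta_p|\le\max(1,\delta_p-n_p)$. By Theorem \ref{thmB} and parity,
\begin{equation}\label{loc}
\mu_p-\tau_p\le j-2R_p(j)\qquad\text{for all } j\in I_p.
\end{equation}
Each $I_p$ is an arithmetic progression of step $2$, with $\min I_p\le\min(\delta_p,n_p+1)$ and $\max I_p\ge\delta_p$. By \eqref{genus} and \eqref{zeros}, we can therefore choose $j_p\in I_p$ such that
$$qd+1\le\sum_pj_p\le qd+2.$$
A form of degree $q<d$ with valuation at least $j_p$ at each cusp $p$ is zero, by B\'ezout's theorem. Hence $\sum_pR_p(j_p)\ge\dim S_q=(q+1)(q+2)/2$. Adding the inequalities \eqref{loc} gives
$$\sum_p(\mu_p-\tau_p)\le qd+2-(q+1)(q+2)=q(d-3-q),$$
which is \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thmB}}
We argue by induction along the embedded resolution of $B$, keeping track of the exceptional curves. So we consider triples $(B,E,\xi)$ where
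\begin{itemize}
\item $B$ is a branch of multiplicity $m\ge1$;
\item $E$ is a union of $e\in\{0,1,2\}$ axes of a local coordinate system $(u_1,u_2)$, with $B\not\subset E$ and $k:=m+e-2\ge0$;
\item $\xi$ is a holomorphic vector field tangent to $B$ and to $E$, and not identically zero on $B$.
\end{itemize}
Let $\iota=B\cdot E$ be the intersection number, and let $n=n(\xi)$. The curve $B\cup E$ is singular, so $\xi$ vanishes at the origin. We denote its order of vanishing by $b+1\ge1$, and we set $h=\min(b,\lfloor k/2\rfloor)$.

Put $c_i=0$ if the axis $u_i=0$ lies in $E$, and $c_i=1$ otherwise. The forms $\omega_i=u_i^{c_i}du_i/u_i$, for $i=1,2$, are a basis of the $\OO$-module $W$ of logarithmic $1$-forms along $E$. Let $M\subset\C\{t\}dt/t$ be the image of $W$, and define
$$\epsilon=\delta-\dim\Big(\C\{t\}\frac{dt}{t}\Big/M\Big).$$
When $E=\emptyset$, formula \eqref{tau} gives $\epsilon=\mu-\tau-1$.

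Number the coordinates so that $v(u_1)=m$, and blow up the origin. Let $B'$ be the strict transform of $B$. At its origin, $u_1=0$ is an equation of the exceptional curve. Let $E'$ be the germ at this point of the reduced inverse image of $E\cup\{0\}$. Since $\xi(u_1)$ is divisible by $u_1^{b+1}$ and $\xi(u_2/u_1)$ by $u_1^b$, the field $\xi'=u_1^{-b}\xi$ is holomorphic and tangent to $B'$ and $E'$. We obtain a new triple $(B',E',\xi')$, whose invariants are marked with a prime. One has $e'\ge1$ and
\begin{equation}\label{blow}
\delta'=\delta-\binom m2,\qquad \iota'=\iota-(e-1)m\ge m,\qquad n'=n-bm.
\end{equation}
After finitely many blow-ups we reach a triple with $\iota=1$, that is, a smooth branch transversal to a smooth curve $E$. For such a triple,
\begin{equation}\label{base}
\delta=\epsilon=0,\qquad n\ge0,\qquad R(j)=\max(j,0).
\end{equation}
Our inductions are on the number of blow-ups needed to reach this case. The first of three steps describes the effect of one blow-up.

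\begin{prop}\label{propA}
Every triple satisfies the following.
\begin{enumerate}
\item $R(j)\le T(a)+R'(j-am)$ for all integers $j$ and $a$.
\item $\epsilon\le\epsilon'+h(k-h)-T(1-e)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $a\le0$ we have $R(j)\le R'(j)\le R'(j-am)$, as $\OO_B\subset\OO_{B'}$. For $a>0$, the ideal $\mm^a\OO_B$ has codimension at most $T(a)$ in $\OO_B$. It is contained in $u_1^a\OO_{B'}$, whose elements have exactly $R'(j-am)$ distinct valuations smaller than $j$.

(2) Let $l=m-1-h\ge0$ and $W_l=\mm^{l-c_1}\omega_1\oplus\mm^{l-c_2}\omega_2$. Since $c_1+c_2=2-e$,
$$\dim W/W_l=T(l-c_1)+T(l-c_2)=l(l+e-1).$$
The blow-up sends $\mm$ into $u_1\OO'$ and $\omega_i$ into $u_1^{c_i}W'$. Hence $M\subset M'$, and $W_l$ maps into $u_1^lM'$. The latter has codimension $lm$ in $M'$, because $M'$ is a free $\C\{u_1\}$-module of rank $m$.

Set $A_i=\omega_i(\xi)\in\OO$, so that $b=\min_i(\ord A_i-c_i)$. The form $\eta=A_2\omega_1-A_1\omega_2$ annihilates $\xi$, hence it maps to zero in $M$. For $\phi\in\OO$, we have $\phi\eta\in W_l$ exactly when
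$$\ord\phi\ge l-c_1-c_2-b=k-1-h-b.$$
It follows that $\dim(W_l+\OO\eta)/W_l=T(k-1-2h)$. Indeed, this is clear if $h=b$, and both sides vanish if $h=\lfloor k/2\rfloor<b$. The image of $M$ in $M'/u_1^lM'$ is a quotient of $W/(W_l+\OO\eta)$. Therefore
$$\dim M'/M\ge lm-l(l+e-1)+T(k-1-2h)=\binom m2-h(k-h)+T(1-e).$$
This proves the claim, since $\epsilon-\epsilon'=\binom m2-\dim M'/M$.
\end{proof}

The second step is an estimate for $j$ close to $\delta$.

\begin{prop}\label{propB}
If $e\ge1$ and $j$ is an integer with $|j-\delta|\le\iota/2$, then
$$s(j):=j-2R(j)+\iota/2-\epsilon\ge0.$$
\end{prop}

\begin{proof}
If $\iota=1$, then $j=0$ and $s(j)=1/2$ by \eqref{base}. Otherwise, take an integer $a=(m-1)/2+w$ and put $j'=j-am$, so that $j'-\delta'=j-\delta-wm$. As $h(k-h)\le\lfloor k^2/4\rfloor$, Proposition \ref{propA} gives
\begin{align*}
s(j)-s'(j')&\ge \frac{(m-1)^2}4-w^2+\frac{(e-1)m}2-\Big\lfloor\frac{k^2}4\Big\rfloor\\
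&=\begin{cases}1/4-w^2&\text{if $m$ is even,}\\ (e-1)/2-w^2&\text{if $m$ is odd.}\end{cases}
\end{align*}
We always choose the sign of $w$ so that $w(j-\delta)\ge0$.

(i) If $m$ is even, take $|w|=1/2$. Then $|j'-\delta'|\le\max(m,\iota-m)/2\le\iota'/2$, and $s(j)\ge s'(j')\ge0$ by induction.

(ii) If $m$ is odd and $|j-\delta|\le\iota'/2$, take $w=0$. Then $s(j)\ge(e-1)/2\ge0$ by induction.

(iii) If $m$ is odd and $|j-\delta|>\iota'/2$, then $e=2$ and $\iota=\iota'+m$. Take $|w|=1$. Then
$$|j'-\delta'|\le\max(m,\iota'-m)/2\le\iota'/2\quad\text{and}\quad s(j)\ge s'(j')-1/2,$$
so we need $s'(j')\ge1/2$. If $\iota'$ is odd, this follows by induction, since $s'(j')\in\frac12+\Z$. If $\iota'$ is even, then $E'$ has two branches, which meet $B'$ with the odd multiplicities $m$ and $\iota'-m$. The smaller of these two numbers is $m'$, and by \eqref{blow} the larger is $(\iota')'$. So case (ii) applies to $(B',E',\xi')$ and $j'$, with $e'=2$, and it gives $s'(j')\ge1/2$.
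\end{proof}

The last step is the form of Theorem \ref{thmB} suited to induction.

\begin{prop}\label{propC}
Let $\gamma=\delta+\iota/2$ and $\rho=\max(1,\gamma-n)$. For every integer $j$ with $|j-\gamma|\le\rho$, one has
$$G(j):=j-R(j)-R(j-\iota)\ge\epsilon.$$
\end{prop}

\begin{proof}
If $\iota=1$, then $j\in\{0,1\}$ and $G(j)=0=\epsilon$ by \eqref{base}. Otherwise put $L=(k/2-h)m\ge0$. From \eqref{blow} and $h\le b$ we get
$$\gamma=\gamma'+km/2\quad\text{and}\quad\rho\le\rho'+L.$$

Suppose first that $|j-\gamma|\ge L$. Take $a=h$ if $j\le\gamma$ and $a=k-h$ if $j>\gamma$, and put $j'=j-am$. Then $|j'-\gamma'|=|j-\gamma|-L\le\rho'$, so $G'(j')\ge\epsilon'$ by induction. Proposition \ref{propA}(1), applied to the pairs $(j,a)$ and $(j-\iota,a+1-e)$, gives
$$G(j)\ge am-T(a)-T(a+1-e)+G'(j')=a(k-a)-T(1-e)+G'(j').$$
Since $a(k-a)=h(k-h)$, this is at least $\epsilon$ by Proposition \ref{propA}(2).

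Suppose now that $|j-\gamma|<L$, that is, $hm<j-\gamma'<(k-h)m$. Take $a=\lceil(j-\gamma')/m\rceil$. Then $h+1\le a\le k-h$, and hence
$$a(k+1-a)\ge(h+1)(k-h)\ge h(k-h)+(k+1)/2.$$
Put $j_1=j-am$ and $j_2=j-\iota-(a-e)m=j_1-\iota'+m$. Since $-m<j_1-\gamma'\le0$ and $m\le\iota'$, both $j_1$ and $j_2$ are within $\iota'/2$ of $\delta'$. Averaging the inequalities $s'(j_1)\ge0$ and $s'(j_2)\ge0$ of Proposition \ref{propB}, we find
$$j_1-R'(j_1)-R'(j_2)\ge\epsilon'-m/2.$$
Now apply Proposition \ref{propA}(1) to the pairs $(j,a)$ and $(j-\iota,a-e)$, and then use Proposition \ref{propA}(2):
\begin{align*}
G(j)&\ge am-T(a)-T(a-e)+\epsilon'-m/2\\
&=a(k+1-a)-T(-e)+\epsilon'-m/2\\
&\ge \epsilon'+h(k-h)-T(-e)+(e-1)/2\\
&\ge\epsilon+T(1-e)-T(-e)+(e-1)/2=\epsilon+(1-e)/2.
\end{align*}
Thus $G(j)\ge\epsilon-1/2$. As $G(j)$ and $\epsilon$ are integers, $G(j)\ge\epsilon$.
\end{proof}

For $E=\emptyset$ we have $\iota=0$ and $\epsilon=\mu-\tau-1$, so Proposition \ref{propC} is exactly Theorem \ref{thmB}. This completes the proofs of both theorems. \qed

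\end{document}
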